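\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[a4paper,body={160mm,235mm},centering]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{df}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{\bf BSDEs with mean reflection under arbitrary monotone constraints}
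\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that BSDEs with mean reflection are well posed without the Lipschitz condition on the reflection operator (in practice, a bi-Lipschitz loss function) assumed by Briand, Elie and Hu and in later work. The driver may be merely monotone in $y$, or quadratic in $z$, and it may depend on the law of $Y$. When the driver is uniformly continuous in $y$, the constraint needs no regularity at all: for any family of monetary risk measures, we give a necessary and sufficient condition for the existence of a deterministic flat solution, and this solution is unique. Running quantile constraints are covered. In all these cases the flat solution minimizes the discounted compensator, the law in the driver being frozen. For Lipschitz drivers, we show that it is pathwise minimal for all data if and only if the driver is affine in $y$ with a deterministic slope.
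\end{abstract}

\section{Introduction}

Since the work of Pardoux and Peng \cite{PP}, the backward stochastic differential equation (BSDE)
\begin{equation}\label{eq:bsde}
Y_t=\xi+\int_t^T f(s,Y_s,Z_s)\,ds-\int_t^T Z_s\cdot dB_s,\qquad 0\le t\le T,
\end{equation}
is known to have a unique solution when $f$ is Lipschitz and the data are square integrable. The theory has been extended to drivers which are only monotone in $y$ \cite{BDHPS} and to drivers which are quadratic in $z$ \cite{Kob,BH}. To keep $Y$ in a prescribed region, one adds a nondecreasing compensator $K$:
\begin{equation}\label{eq:dyn}
Y_t=\xi+\int_t^T f(s,Y_s,Z_s)\,ds-\int_t^T Z_s\cdot dB_s+K_T-K_t,\qquad 0\le t\le T.
\end{equation}
El Karoui et al.\ \cite{EKPPQ} treated the case of a pointwise obstacle. Motivated by hedging under risk limits, Briand, Elie and Hu \cite{BEH} considered instead the constraint
\begin{equation}\label{eq:mean}
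\E[\ell(t,Y_t)]\ge0,\qquad 0\le t\le T,
\end{equation}
and looked for a continuous deterministic $K$ which is flat, that is,
\begin{equation}\label{eq:sko}
\int_0^T\E[\ell(t,Y_t)]\,dK_t=0.
\end{equation}
Their main result \cite[Theorem 9]{BEH} gives existence and uniqueness for a Lipschitz driver and a continuous, strictly increasing loss function $\ell$, under an extra hypothesis on the operator $L_t(X)=\inf\{x\ge0:\E[\ell(t,X+x)]\ge0\}$:
\begin{equation}\tag{$H_L$}
|L_t(X)-L_t(X')|\le C\,\E|X-X'|.
\end{equation}
They verify it for bi-Lipschitz $\ell$. It already fails for $\ell=\arctan$, a smoothed quantile constraint (Remark \ref{rem:HL}). The quantile constraint itself, one of the motivating examples of \cite{BEH}, lies outside their framework.

Much has been done since. Hibon et al.\ \cite{HHLLW} studied quadratic drivers with bounded terminal conditions. Hu, Moreau and Wang \cite{HMW} allowed $L^p$ data, quadratic drivers with unbounded terminal conditions, and a dependence on the law of $Y$. Particle approximations are studied in \cite{BHi} and two-sided constraints in \cite{FS,Li1}. Li \cite{Li2} replaced the expectation in \eqref{eq:mean} by a nonlinear one and the $L^1$ norm in $(H_L)$ by a $g$-expectation, with $\ell$ still bi-Lipschitz. Hypothesis $(H_L)$ is known to be unnecessary for drivers of the form
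\begin{equation}\label{eq:affine}
f(t,y,z)=a_ty+h(t,z),\qquad a\text{ deterministic and bounded},
\end{equation}
see \cite[Proposition 8]{BEH} and \cite[Theorem 3.1]{HHLLW}, because no fixed point is then needed. To our knowledge, all results for a general dependence on $y$ retain $(H_L)$ or a variant of it. Minimality of the flat solution is likewise known only under \eqref{eq:affine}, see \cite[Theorem 12]{BEH}.

This paper removes these restrictions. We prove that \eqref{eq:dyn}--\eqref{eq:sko} is well posed without $(H_L)$, for the drivers of \cite{BEH,HHLLW,HMW} and also for drivers which are only monotone in $y$, with general growth. If the driver is uniformly continuous in $y$, we can replace \eqref{eq:mean} by
\begin{equation}\label{eq:rho}
\rho_t(Y_t)\le0,\qquad 0\le t\le T,
\end{equation}
where each $\rho_t$ is monotone and translation invariant, with no other assumption. We also determine in which sense the flat solution is minimal. It always has the smallest discounted compensator, whereas \eqref{eq:affine} is necessary for pathwise minimality.

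We start from the representation of $K$ as a running supremum, found in \cite{BEH}. The fixed point argument of \cite{BEH} freezes $(Y,Z)$ in the driver, and those of \cite{HHLLW,HMW} freeze $Y$. We freeze only $K$. A deterministic perturbation of $K$ moves $Y$ by an almost surely bounded amount, and for such perturbations monotonicity and translation invariance suffice to control $\rho_t$, a familiar fact about risk measures \cite[Section 4.1]{FoS}. After discounting, the resulting map on compensators is order preserving, so that Tarski's argument \cite{Tar} provides a least fixed point.

Section \ref{sec:setup} contains the assumptions, the definitions and the basic estimate. Arbitrary monotone constraints are studied in Section \ref{sec:rho}, and mean reflection for monotone drivers in Section \ref{sec:ell}. Section \ref{sec:min} deals with minimality. In Section \ref{sec:ext} we treat mean-field drivers and hedging under a running quantile constraint.

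\paragraph{Notations.}
We fix $T>0$, $p>1$ and a $d$-dimensional Brownian motion $B$ with augmented natural filtration $(\Fc_t)_{0\le t\le T}$. Statements of \cite{BEH,HHLLW,HMW} are numbered as in the arXiv versions. We write:
\begin{itemize}
\item $\Sc^p$ for the continuous adapted processes $Y$ with $\sup_t|Y_t|\in L^p$, and $\Sc^\infty$ for the bounded ones;
\item $\Hc^p$ for the predictable $\R^d$-valued processes $Z$ with $(\int_0^T|Z_t|^2dt)^{1/2}\in L^p$, and $BMO$ for those such that $\int Z\cdot dB$ is a BMO martingale;
\item $\Ac_D$ for the nondecreasing functions $K:[0,T]\to\R$ with $K_0=0$. They need not be continuous from either side.
\end{itemize}
To $K\in\Ac_D$ we always associate $R_t=K_T-K_t$, and likewise $R'$ to $K'$, $R^i$ to $K^i$. This is a bijection from $\Ac_D$ onto the set $\Rc$ of nonincreasing real functions on $[0,T]$ vanishing at $T$.

\section{Problem set up}\label{sec:setup}

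\subsection{Monotone constraints}

Our only requirement on the constraint \eqref{eq:rho} is the following.
\begin{itemize}
\item[$(H_\rho)$] For each $t$, the map $\rho_t:L^p(\Fc_t)\to[-\infty,+\infty]$ satisfies $\rho_t(X)\ge\rho_t(X')$ whenever $X\le X'$, and $\rho_t(X+x)=\rho_t(X)-x$ for $x\in\R$.
\end{itemize}
One may take $\rho_t=\rho(t,\cdot)-q_t$ for any static risk measures $\rho(t,\cdot)$ and any benchmark $q$. The choice $\rho_t\equiv-\infty$ leaves the date $t$ unconstrained. A loss function $\ell$ corresponds to
\begin{equation}\label{eq:rhoell}
\rho_t(X)=\inf\{x\in\R:\E[\ell(t,X+x)]\ge0\},
\end{equation}
whose positive part is $L_t(X)$.

\subsection{Assumptions on the coefficients}

The terminal condition $\xi$ is $\Fc_T$-measurable and the driver $f$ is progressively measurable. The next assumption is in force throughout.
\begin{itemize}
\item[$(H_f)$] There is a bounded Borel function $\mu:[0,T]\to\R$ such that $y\mapsto f(t,y,z)-\mu_ty$ is continuous and nonincreasing. Moreover, for some $\lambda\ge0$, one of the following holds.
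\begin{itemize}
\item[(a)] $\xi\in L^p$, $f$ is $\lambda$-Lipschitz in $z$, and $\int_0^T\sup_{|y|\le r}|f(t,y,0)|\,dt\in L^p$ for every $r>0$.
\item[(b)] $\xi$ and $f(\cdot,0,0)$ are bounded, and
\[|f(t,y,z)-f(t,y',z')|\le\lambda|y-y'|+\lambda(1+|z|+|z'|)|z-z'|.\]
\item[(c)] $f$ is $\lambda$-Lipschitz in $y$, convex in $z$, and $|f(t,y,z)|\le\alpha_t+\lambda|y|+\lambda|z|^2$ for a progressive process $\alpha\ge0$ such that $|\xi|+\int_0^T\alpha_t\,dt$ has exponential moments of all orders.
\item[(c$'$)] The same as (c), with $f$ concave in $z$.
\end{itemize}
\end{itemize}
The solution space $\Bc$ is $\Sc^p\times\Hc^p$ in case (a) and $\Sc^\infty\times BMO$ in case (b). In cases (c) and (c$'$), it consists of the pairs $(Y,Z)\in\bigcap_q(\Sc^q\times\Hc^q)$ such that $\sup_t|Y_t|$ has exponential moments of all orders. Some statements also use uniform continuity in $y$:
\begin{itemize}
\item[$(H_c)$] $|f(t,y,z)-f(t,y',z)|\le\kappa(|y-y'|)$, where $\kappa$ is deterministic, continuous, nondecreasing and $\kappa(0)=0$.
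\end{itemize}
The Lipschitz data of \cite{BEH} satisfy $(H_c)$ and case (a) of $(H_f)$, with $p=2$.

A loss function is an $\Fc_T\otimes\mathrm{Borel}$-measurable map $\ell:\Omega\times[0,T]\times\R\to\R$ with $|\ell(t,y)|\le C(1+|y|^p)$. We consider two sets of conditions.
\begin{itemize}
\item[$(H^0_\ell)$] $\ell$ is nondecreasing and right-continuous in $y$, and $\inf_t\E[\ell(t,N)]>0$ for some $N\ge0$.
\item[$(H_\ell)$] $\ell$ is continuous in $(t,y)$, strictly increasing in $y$, and $\E[\ell(t,\infty)]>0$ for all $t$.
\end{itemize}
The second is the standing assumption of \cite{BEH}, with a weaker growth bound. It implies the first, since the open sets $\{t:\E[\ell(t,N)]>0\}$ increase with $N$ and cover $[0,T]$. Under $(H^0_\ell)$ the map $x\mapsto\E[\ell(t,X+x)]$ is nondecreasing and right-continuous. Thus \eqref{eq:rhoell} satisfies $(H_\rho)$, and \eqref{eq:mean} is equivalent to \eqref{eq:rho}.

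\begin{rem}\label{rem:HL}
The function $\ell(t,y)=\arctan y$ satisfies $(H_\ell)$ but not $(H_L)$. For $t>0$, take $G'\subset G$ in $\Fc_t$ with $\p(G)=1/2$ and $\p(G')=1/2-\delta$. Set $X=n(2\ind_G-1)$ and $X'=n(2\ind_{G'}-1)$. Then $L_t(X)=0$ and $\E|X-X'|=2n\delta$. Since $\E[\arctan(X'+n/2)]\to-\pi\delta$, we have $L_t(X')\ge n/2$ for large $n$. The constant in $(H_L)$ would therefore be at least $1/(4\delta)$ for every small $\delta$.
\end{rem}

\subsection{Definition of solution, main results and discussion}

Random compensators destroy uniqueness, as shown in \cite{BEH}, so all compensators below are deterministic. We say that $(Y,Z,K)$ \emph{satisfies \eqref{eq:dyn}} if $K\in\Ac_D$, $(Y-R,Z)\in\Bc$ and \eqref{eq:dyn} holds. We set
\[
A_t=\int_0^t\mu_s\,ds,\qquad J_t(K)=\int_t^Te^{A_s}\,dK_s,
\]
the last integral being a Riemann--Stieltjes integral.

\begin{df}
A \emph{solution} is a triple $(Y,Z,K)$ satisfying \eqref{eq:dyn} and \eqref{eq:rho}. It is \emph{flat} if
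\begin{itemize}
\item[(F1)] $\sup_{\sigma\le t<\tau}\rho_t(Y_t)=0$ whenever $K_\sigma<K_\tau$;
\item[(F2)] $\rho_t(Y_t)=0$ whenever $t<T$ and $K_t<K_{t+}$.
\end{itemize}
It is the \emph{least solution} if $J_t(K)\le J_t(K')$ for all $t$ and every solution $(Y',Z',K')$.
\end{df}

Under $(H_\ell)$ our flat solutions are exactly those of \cite{BEH}: a solution is flat if and only if $K$ is continuous and \eqref{eq:sko} holds (Lemma \ref{lem:flat}). For irregular constraints, jumps cannot be avoided (Remark \ref{rem:jump}). A separate condition on right jumps also appears for pointwise reflection on irregular obstacles \cite{GIOOQ}.

We prove two well-posedness results. Theorem \ref{thm:rho} assumes $(H_c)$ and allows any monotone constraint. Theorem \ref{thm:main} assumes $(H_\ell)$ and allows any driver satisfying $(H_f)$. Uniqueness can fail when $(H_c)$ and the strict monotonicity of $\ell$ are both dropped (Remark \ref{rem:sharp}). Pathwise minimality is characterized in Theorem \ref{thm:min}. The method relies on the comparison theorem, so $Y$ is scalar. We do not treat two-sided constraints, nor drivers depending on the law of $Z$.

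\subsection{A priori estimate}

We first recall what we need about classical BSDEs.

\begin{prop}\label{prop:classical}
The BSDE \eqref{eq:bsde} has a unique solution in $\Bc$. If $(\xi^1,f^1)$ and $(\xi^2,f^2)$ satisfy the same case of $(H_f)$, with $\xi^1\le\xi^2$ and $f^1\le f^2$, then $Y^1\le Y^2$. The same holds on any subinterval of $[0,T]$.
\end{prop}

\begin{proof}
For cases (c) and (c$'$), see \cite[Theorem 5 and Corollary 6]{BH}. Existence and uniqueness are given by \cite[Theorem 4.2]{BDHPS} in case (a), and by \cite{Kob} and \cite[Theorem 7.3.3]{Zha} in case (b). We recall the comparison argument in these two cases. On $\{Y^1_t>Y^2_t\}$,
\[
f^1(t,Y^1_t,Z^1_t)-f^2(t,Y^2_t,Z^2_t)\le m(Y^1_t-Y^2_t)+\beta_t\cdot(Z^1_t-Z^2_t),
\]
where $m$ is a constant and $\beta$ is bounded in case (a) and belongs to $BMO$ in case (b). By Tanaka's formula, $e^{mt}(Y^1_t-Y^2_t)^+$ is a local submartingale under the Girsanov measure associated with $\beta$. Its supremum is integrable under this measure and its terminal value is $0$, so it vanishes.
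\end{proof}

Each case of $(H_f)$ is preserved when $f$ is replaced by $f(t,y+r_t,z)+\ep_t$, with $r,\ep$ bounded Borel functions. Now $(Y,Z,K)$ satisfies \eqref{eq:dyn} if and only if $(Y-R,Z)$ is the solution of
\begin{equation}\label{eq:X}
X_t=\xi+\int_t^Tf(s,X_s+R_s,Z_s)\,ds-\int_t^TZ_s\cdot dB_s.
\end{equation}
Hence $K$ determines $(Y,Z)$. We denote by $X^R$ the first component of the solution of \eqref{eq:X}, so that $Y=X^R+R$. The unreflected solution is $\bar Y=X^0$.

\begin{lem}\label{lem:est}
For $i=1,2$, let $(Y^i,Z^i,K^i)$ satisfy \eqref{eq:dyn} with data $(\xi^i,f^i)$ in the same case of $(H_f)$. Let $\sigma\le\tau$, let $c\in\R$, let $\ep$ be a bounded Borel function, and set
\[
x_t=c+\int_t^\tau\ep_s\,ds+(K^1_\tau-K^1_t)-(K^2_\tau-K^2_t),\qquad\sigma\le t\le\tau.
\]
Assume that $Y^1_\tau\le Y^2_\tau+c$ and that $f^1(t,y+x_t,z)\le f^2(t,y,z)+\ep_t$ for all $t\in[\sigma,\tau)$ and all $(y,z)$. Then $Y^1\le Y^2+x$ on $[\sigma,\tau]$.
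\end{lem}

\begin{proof}
Let $r_t=K^1_\tau-K^1_t$. The pairs $(Y^1-r,Z^1)$ and $(Y^2+x-r,Z^2)$ solve classical BSDEs on $[\sigma,\tau]$. Their terminal values are $Y^1_\tau$ and $Y^2_\tau+c$, and their drivers are $f^1(t,y+r_t,z)$ and $f^2(t,y+r_t-x_t,z)+\ep_t$. These data are ordered, and Proposition \ref{prop:classical} applies.
\end{proof}

\begin{rem}[Reduction to $\mu=0$]\label{rem:disc}
We use the usual discounting
\[
\tilde Y_t=e^{A_t}Y_t,\qquad\tilde Z_t=e^{A_t}Z_t,\qquad
\tilde K_t=\int_0^te^{A_s}dK_s=e^{A_t}K_t-\int_0^t\mu_se^{A_s}K_s\,ds.
\]
It\^o's formula for $e^{A}(Y+K)$ shows that it maps solutions bijectively onto the solutions for the data
\[
\tilde\xi=e^{A_T}\xi,\qquad\tilde f(t,y,z)=e^{A_t}f(t,e^{-A_t}y,e^{-A_t}z)-\mu_ty,\qquad\tilde\rho_t(X)=e^{A_t}\rho_t(e^{-A_t}X).
\]
A loss function becomes $\tilde\ell(t,y)=\ell(t,e^{-A_t}y)$. All our assumptions are preserved. So is flatness, because $e^{A}$ is bounded above and away from $0$. The driver $\tilde f$ is nonincreasing in $y$, and $J_t(K)=\tilde K_T-\tilde K_t$. We may thus assume $\mu=0$ in proofs, in which case $J(K)=R$.
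\end{rem}

\section{BSDE with an arbitrary monotone constraint}\label{sec:rho}

In this section we assume $(H_\rho)$. We rewrite flatness as a fixed point equation, construct its least solution, and then prove uniqueness under $(H_c)$.

\subsection{The flatness condition}

The next lemma extends to our setting the formula for $K$ in \cite[Proposition 8]{BEH}. The continuity argument in its last part comes from there.

\begin{lem}\label{lem:flat}
Let $(Y,Z,K)$ be a solution.
\begin{enumerate}
\item[(i)] It is flat if and only if $R_t=\sup_{t\le s\le T}\rho_s(X^R_s)^+$ for all $t$.
\item[(ii)] Suppose that $t\mapsto\rho_t(X_t)\in[-\infty,+\infty]$ is continuous for every $X\in\Sc^p$. Then the solution is flat if and only if $K$ is continuous and $\rho_t(Y_t)=0$ on the support of $dK$.
\item[(iii)] Under $(H_\ell)$, the solution is flat if and only if $K$ is continuous and \eqref{eq:sko} holds.
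\end{enumerate}
\end{lem}

\begin{proof}
Set $\Psi_s=\rho_s(X^R_s)=\rho_s(Y_s)+R_s$ and $S_t=\sup_{s\ge t}\Psi_s^+$. The constraint gives $S\le R$.

(i) Suppose $R=S$. If $R_\sigma>R_\tau$, then
\[
R_\sigma=\sup_{\sigma\le s<\tau}\Psi_s\le R_\sigma+\sup_{\sigma\le s<\tau}\rho_s(Y_s),
\]
which gives (F1). If $R_t>R_{t+}=\sup_{s>t}\Psi_s^+$, then $R_t=\Psi_t$, which gives (F2).

Conversely, let the solution be flat and suppose that $S_\sigma<\theta<R_\sigma$ for some $\sigma$ and $\theta$. Put $\tau=\sup\{s\ge\sigma:R_s\ge\theta\}$. On $[\sigma,\tau)$ we have $\rho_s(Y_s)\le S_\sigma-\theta<0$, so $R_\tau=R_\sigma$ by (F1). Hence $\tau<T$ and $R_{\tau+}\le\theta<R_\tau$. But $\rho_\tau(Y_\tau)\le S_\sigma-R_\sigma<0$, which contradicts (F2).

(ii) The function $\Psi^+$ is continuous and bounded by $R_0$, so $S$ is continuous. By (i), a flat solution has a continuous $K$. Assume now that $K$ is continuous. Then (F2) is void and $t\mapsto\rho_t(Y_t)$ is continuous. Since $K_\sigma<K_\tau$ exactly when $(\sigma,\tau)$ meets the support of $dK$, (F1) means that $\rho_t(Y_t)$ vanishes on this support.

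(iii) For $X\in\Sc^p$, the function $g(t,x)=\E[\ell(t,X_t+x)]$ is continuous, and strictly increasing in $x$. The sets
\[
\{t:\rho_t(X_t)<x\}=\{t:g(t,x)>0\},\qquad\{t:\rho_t(X_t)>x\}=\{t:g(t,x)<0\}
\]
are therefore open, and (ii) applies. If $K$ is continuous, the same identities show that $\rho_t(Y_t)$ has the same zeros as the continuous nonnegative function $\E[\ell(t,Y_t)]$.
\end{proof}

\subsection{Existence of a least solution}

\begin{prop}\label{prop:least}
If \eqref{eq:dyn}, \eqref{eq:rho} has a solution, then it has a unique least solution, and the least solution is flat.
\end{prop}

\begin{proof}
Assume $\mu=0$. For $R\in\Rc$, define
\[
\Gamma(R)_t=\sup_{t\le s\le T}\rho_s(X^R_s)^+\in[0,\infty].
\]
The constraint reads $\rho_t(X^R_t)\le R_t$. Since $R$ is nonincreasing and nonnegative, it comes from a solution if and only if $\Gamma(R)\le R$.

Let $R\le R'$. As $f$ is nonincreasing in $y$, Lemma \ref{lem:est} applies on $[0,T]$ with $K^1=K'$, $K^2=K$, $c=0$, $\ep=0$ and $x=R'-R\ge0$. It shows that
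\begin{equation}\label{eq:mono}
R\le R'\quad\Longrightarrow\quad X^{R'}\le X^R\quad\Longrightarrow\quad\Gamma(R)\le\Gamma(R').
\end{equation}
We conclude as in Tarski's theorem \cite{Tar}. The set $\Rc_0=\{R\in\Rc:\Gamma(R)\le R\}$ is nonempty, and its pointwise infimum $R^*$ belongs to $\Rc$. For every $R\in\Rc_0$ we have $\Gamma(R^*)\le\Gamma(R)\le R$. Hence $\Gamma(R^*)\le R^*$, and $R^*$ defines the least solution. Moreover $\Gamma(R^*)\in\Rc$, and \eqref{eq:mono} gives $\Gamma(\Gamma(R^*))\le\Gamma(R^*)$. Thus $\Gamma(R^*)\in\Rc_0$, so $\Gamma(R^*)=R^*$. By Lemma \ref{lem:flat}, the least solution is flat.
\end{proof}

\subsection{Existence and uniqueness for uniformly continuous drivers}

\begin{thm}\label{thm:rho}
Assume $(H_f)$, $(H_c)$ and $(H_\rho)$. Then \eqref{eq:dyn}, \eqref{eq:rho} has a solution if and only if
\begin{equation}\label{eq:solv}
\rho_T(\xi)\le0\qquad\text{and}\qquad\sup_{0\le t\le T}\rho_t(\bar Y_t)<+\infty.
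\end{equation}
In that case it has exactly one flat solution, which is the least solution.
\end{thm}

\begin{proof}
Condition \eqref{eq:solv} is invariant under discounting, so we assume $\mu=0$.

\medskip\noindent\textbf{Step 1. Existence.}
If $(Y,Z,K)$ is a solution, then $\rho_T(\xi)\le0$, and $X^R\le\bar Y$ by \eqref{eq:mono}. Hence $\rho_t(\bar Y_t)\le\rho_t(X^R_t)\le R_0$, and \eqref{eq:solv} holds.

Conversely, for $m\ge0$, let $(Y,Z,K)$ satisfy \eqref{eq:dyn} with $R_t=(m+\kappa(m)(T-t))\ind_{t<T}$. We apply Lemma \ref{lem:est} on $[0,T]$ with $K^1=0$, $K^2=K$, $c=0$ and $\ep=\kappa(m)$. Here $x=-m$ on $[0,T)$, so the condition on the drivers follows from $(H_c)$. We obtain
\begin{equation}\label{eq:lift}
Y_t\ge\bar Y_t+m,\qquad0\le t<T.
\end{equation}
Under \eqref{eq:solv}, this triple is a solution for $m$ large. Proposition \ref{prop:least} then gives the least solution $(Y^*,Z^*,K^*)$, which is flat.

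\medskip\noindent\textbf{Step 2. Uniqueness.}
Let $(Y,Z,K)$ be a flat solution and $D=R-R^*\ge0$. The function $(s,w)\mapsto\kappa((D_s-|w|)^+)$ is bounded, Borel in $s$ and continuous in $w$. By Carath\'eodory's existence theorem, there is a continuous, nonnegative and nonincreasing function $w$ such that
\begin{equation}\label{eq:ode}
w_t=\int_t^T\kappa\big((D_s-w_s)^+\big)\,ds,\qquad0\le t\le T.
\end{equation}
We apply Lemma \ref{lem:est} on $[0,T]$ with $K^1=K^*$, $K^2=K$, $c=0$ and $\ep=\kappa((D-w)^+)$. Then $x=w-D$ and $\ep=\kappa(x^-)$. The inequality $f(t,y+x_t,z)\le f(t,y,z)+\ep_t$ holds by monotonicity if $x_t\ge0$, and by $(H_c)$ if $x_t<0$. Hence $Y^*\le Y+w-D$, that is, $X^R\ge X^{R^*}-w$. For $s\ge t$ it follows that
\[
\rho_s(X^R_s)\le\rho_s(X^{R^*}_s)+w_s\le R^*_s+w_s\le R^*_t+w_t.
\]
By Lemma \ref{lem:flat}(i), $R_t\le R^*_t+w_t$. So $D\le w$, and \eqref{eq:ode} forces $w=0$. Therefore $D=0$.
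\end{proof}

Together with Lemma \ref{lem:flat}(ii), this extends \cite[Theorem 13]{BEH} from $L^1$-Lipschitz risk measures to all monetary risk measures.

\begin{rem}\label{rem:jump}
Discontinuous compensators are needed even for a constant quantile constraint. Let $d=1$, $f=0$, $\xi=\ind_{B_T>0}$, and require $\p(Y_t\ge1)\ge1/2$. For $t<T$ we have $\bar Y_t=\Phi(B_t/\sqrt{T-t})$, where $\Phi$ is the standard normal distribution function. Hence $\rho_t(\bar Y_t)=1/2$ for $t<T$, while $\rho_T(\xi)=0$. Every solution thus has $R\ge1/2$ on $[0,T)$, and the flat one is given by $K_t=\frac12\ind_{t=T}$.
\end{rem}

\section{BSDE with mean reflection and monotone driver}\label{sec:ell}

We return to the constraint \eqref{eq:mean} and drop $(H_c)$. This allows drivers such as $-y^3$ or $-|B_t|y$. A lower bound like \eqref{eq:lift} is then unavailable, and both steps of the previous proof have to be replaced.

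\subsection{Existence of a solution}

\begin{prop}\label{prop:feas}
Assume $(H_f)$, $(H^0_\ell)$ and $\E[\ell(T,\xi)]\ge0$. Then \eqref{eq:dyn}, \eqref{eq:mean} has a solution.
\end{prop}

\begin{proof}
Assume $\mu=0$. Let $N\ge0$ satisfy $\delta:=\inf_t\E[\ell(t,N)]>0$, and let $M=N+1$.

\medskip\noindent\textbf{Step 1. A lower bound.}
We construct triples $(Y^n,Z^n,K^n)$ satisfying \eqref{eq:dyn} and processes $U^n$ such that
\begin{equation}\label{eq:U}
Y^n\ge U^n\ \text{ on }[0,T),\qquad U^n\to M\ \text{ in }\Sc^p.
\end{equation}
In cases (b), (c) and (c$'$), $(H_c)$ holds. We use \eqref{eq:lift} with $m=n$ and take $U^n=(\bar Y+n)\wedge M$.

In case (a), let $K^n_t=nt+n\ind_{t=T}$. On $[0,T)$, $Y^n$ coincides with the solution of the classical BSDE with data $(\xi+n,f+n)$. Let $g_t=|f(t,M,0)|$, and let $(U^n,V^n)$ solve the classical BSDE with terminal value $(\xi+n)\wedge M$ and driver
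\[
h_n(t,z)=-(g_t-n)^+-\lambda|z|.
\]
By comparison, $U^n\le M$. For $y\le M$,
\[
f(t,y,z)+n\ge f(t,M,0)-\lambda|z|+n\ge h_n(t,z).
\]
So $(U^n,V^n)$ also solves the BSDE with driver $h_n\wedge(f+n)$, which falls under case (a). Proposition \ref{prop:classical} gives $U^n\le Y^n$ on $[0,T)$. Finally, the standard $L^p$ estimate \cite[Proposition 3.2]{BDHPS}, applied to $U^n-M$, reads
\[
\E\Big[\sup_t|U^n_t-M|^p\Big]\le C(p,\lambda,T)\,\E\Big[\big((M-\xi-n)^+\big)^p+\Big(\int_0^T(g_t-n)^+dt\Big)^p\Big].
\]
The right-hand side tends to $0$ by dominated convergence. This proves \eqref{eq:U}.

\medskip\noindent\textbf{Step 2. The constraint.}
Let $\Delta_n=\sup_t|U^n_t-M|$. On $\{\Delta_n\le1\}$ we have $U^n\ge N$. On $\{\Delta_n>1\}$ the growth of $\ell$ gives $|\ell(t,U^n_t)-\ell(t,N)|\le C'\Delta_n^p$, with $C'$ independent of $t$ and $n$. Hence
\[
\E[\ell(t,Y^n_t)]\ge\E[\ell(t,U^n_t)]\ge\delta-C'\,\E[\Delta_n^p],\qquad0\le t<T,
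\]
which is positive for $n$ large. At time $T$ the constraint holds by assumption.
\end{proof}

\subsection{Existence and uniqueness of the flat solution}

We can now prove \cite[Theorem 9]{BEH} without $(H_L)$, for all the drivers of $(H_f)$.

\begin{thm}\label{thm:main}
Assume $(H_f)$, $(H_\ell)$ and $\E[\ell(T,\xi)]\ge0$. There is a unique triple $(Y,Z,K)$, with $(Y,Z)\in\Bc$ and $K\in\Ac_D$ continuous, which satisfies \eqref{eq:dyn}, \eqref{eq:mean} and \eqref{eq:sko}. It is the least solution.
\end{thm}

\begin{proof}
\textbf{Step 1. Existence.}
By Propositions \ref{prop:feas} and \ref{prop:least}, the least solution exists and is flat. By Lemma \ref{lem:flat}(iii), its compensator is continuous and satisfies \eqref{eq:sko}.

\medskip\noindent\textbf{Step 2. Uniqueness.}
Assume $\mu=0$, and let $(Y^i,Z^i,K^i)$, $i=1,2$, be two such triples. The set
\[
F=\{t\in[0,T]:Y^1_t=Y^2_t\text{ a.s.}\}
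\]
is closed and contains $T$. Suppose that some $t_0$ is not in $F$. Let $\tau>t_0$ be the first point of $F$ after $t_0$, and set
\[
D_t=(K^1_\tau-K^1_t)-(K^2_\tau-K^2_t),\qquad t_0\le t\le\tau.
\]
If $D$ vanished identically, Lemma \ref{lem:est} would give $Y^1_{t_0}=Y^2_{t_0}$. Exchanging the two solutions if necessary, we may thus assume $\max D>0$. Let $\sigma$ be the last point of $[t_0,\tau]$ at which this maximum is attained. Since $D_\tau=0$, we have $\sigma<\tau$, and so $\sigma\notin F$.

We apply Lemma \ref{lem:est} on $[\sigma,\tau]$ with the indices exchanged, $c=D_\sigma$ and $\ep=0$. Then $x_t=D_\sigma-D_t\ge0$, so the condition on the drivers holds by monotonicity. As $x_\sigma=0$, we get $Y^2_\sigma\le Y^1_\sigma$. These variables are not a.s.\ equal and $\ell$ is strictly increasing, hence
\[
\E[\ell(\sigma,Y^1_\sigma)]>\E[\ell(\sigma,Y^2_\sigma)]\ge0.
\]
By continuity and \eqref{eq:sko}, $K^1$ is constant on some interval $[\sigma,\sigma+h]\subset[\sigma,\tau]$ with $h>0$. Then $D_{\sigma+h}-D_\sigma=K^2_{\sigma+h}-K^2_\sigma\ge0$, contrary to the choice of $\sigma$.

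Thus $Y^1=Y^2$. The martingale parts give $Z^1=Z^2$, and \eqref{eq:dyn} gives $K^1=K^2$.
\end{proof}

\begin{rem}\label{rem:sharp}
One can drop neither $(H_c)$ from Theorem \ref{thm:rho} nor strict monotonicity from Theorem \ref{thm:main}. Let $d=1$, $\xi=0$, $f(t,y,z)=-|B_t|y$ and $\ell(t,y)=(y-T)^+-y^-$. Case (a) of $(H_f)$ holds, and $\ell$ satisfies $(H_\ell)$ except that it is constant on $[0,T]$. For $\gamma\in[0,1]$ and $K_t=\gamma t$, we have $Y_t=\gamma\psi(t,B_t)$, where
\[
\psi(t,x)=\E\int_0^{T-t}\exp\Big(-\int_0^s|x+B_r|\,dr\Big)\,ds\in[0,T].
\]
Hence $\E[\ell(t,Y_t)]=0$ for all $t$. Since $\psi(t,x)\to0$ as $|x|\to\infty$, the essential infimum of $Y_t$ is $0$ for $t>0$, so $\rho_t(Y_t)=0$ for $t>0$. All these solutions satisfy \eqref{eq:sko}, (F1) and (F2).
\end{rem}

\section{Minimality of the deterministic flat solution}\label{sec:min}

Under the assumptions of Theorem \ref{thm:rho} or Theorem \ref{thm:main}, flatness is equivalent to minimality of the discounted compensator. In particular, if $f$ is nonincreasing in $y$, the flat solution minimizes $K_T-K_t$ for all $t$ simultaneously. The processes $Y$ do not obey a comparison theorem, by a counterexample of \cite{HHLLW}. The compensators do, and this yields a stability estimate whose constants do not depend on the constraint.

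\begin{prop}\label{prop:stab}
Assume $(H_\rho)$. Let $(\xi^1,f^1)$ and $(\xi^2,f^2)$ satisfy the same case of $(H_f)$ with the same $\mu$, and let $\rho_T(\xi^i)\le0$ for $i=1,2$. Suppose that
\[
-c_2\le\xi^1-\xi^2\le c_1,\qquad-\ep^2_t\le f^1(t,y,z)-f^2(t,y,z)\le\ep^1_t,
\]
for constants $c_i\ge0$ and bounded Borel functions $\ep^i\ge0$. Set $w^i_t=e^{A_T}c_i+\int_t^Te^{A_s}\ep^i_s\,ds$. If one of the two constrained equations has a solution, so has the other, and their least solutions satisfy
\begin{gather*}
-w^1_t\le J_t(K^1)-J_t(K^2)\le w^2_t,\\
\|(Y^1_t-Y^2_t)^+\|_\infty+\|(Y^2_t-Y^1_t)^+\|_\infty\le e^{-A_t}(w^1_t+w^2_t).
\end{gather*}
\end{prop}

\begin{proof}
Assume $\mu=0$, and suppose for instance that the first equation has a least solution $(Y^1,Z^1,K^1)$. Let $(Y,Z,K)$ satisfy \eqref{eq:dyn} with data $(\xi^2,f^2)$ and $R=(R^1+w^1)\ind_{[0,T)}$. Lemma \ref{lem:est} with $c=c_1$ and $\ep=\ep^1$ has $x=0$ on $[0,T)$, and gives $Y^1\le Y$ there. So $(Y,Z,K)$ solves the second equation, whose least solution therefore satisfies $R^2\le R^1+w^1$. By symmetry, $R^1\le R^2+w^2$.

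The functions $x^1=w^1+R^1-R^2$ and $x^2=w^2+R^2-R^1$ are thus nonnegative. Since the drivers are nonincreasing in $y$, Lemma \ref{lem:est} gives $Y^1\le Y^2+x^1$ and $Y^2\le Y^1+x^2$. The last estimate follows because $x^1+x^2=w^1+w^2$.
\end{proof}

We turn to minimality of $Y$ itself. The implication from (i) to (iii) below is contained in \cite[Theorem 12]{BEH}. We show that it holds for all monotone constraints, and that its converse is true.

\begin{thm}\label{thm:min}
Let $p=2$, and let $f$ be $\lambda$-Lipschitz in $(y,z)$ with $\E\int_0^T|f(t,0,0)|^2dt<\infty$. The following are equivalent.
\begin{enumerate}
\item[(i)] Outside a $dt\otimes d\p$-null set, $f$ is of the form \eqref{eq:affine}.
\item[(ii)] For all $\xi\in L^2$ and all $\rho$ satisfying $(H_\rho)$ and \eqref{eq:solv}, the flat solution satisfies $Y\le Y'$ for every solution $(Y',Z',K')$.
\item[(iii)] For all $\xi\in L^2$ and all continuous functions $u$ with $u_T\le\E[\xi]$, the flat solution for the constraint $\E[Y_t]\ge u_t$ satisfies $Y\le Y'$ for every solution $(Y',Z',K')$ with $K'$ continuous.
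\end{enumerate}
\end{thm}

\begin{proof}
Under (i) we may take $\mu=a$. The driver $\tilde f$ of Remark \ref{rem:disc} then does not depend on $y$, so $e^{A_t}(Y_t-Y'_t)=J_t(K)-J_t(K')$. This is nonpositive by Theorem \ref{thm:rho}, which proves (ii). Clearly (ii) implies (iii).

Assume (iii). We write $\Ec_t(\eta)$ for the solution of \eqref{eq:bsde} with terminal value $\eta$. We shall use the estimate
\begin{equation}\label{eq:lip}
|X^R_t-X^{R'}_t|\le w_t:=\lambda\int_t^Te^{\lambda(s-t)}|R_s-R'_s|\,ds,\qquad R,R'\in\Rc,
\end{equation}
which follows from Lemma \ref{lem:est} with $c=0$ and $\ep=\lambda(w+|R-R'|)$.

\medskip\noindent\textbf{Step 1. A constant added to the terminal value has a deterministic effect.}
Fix $\eta\in L^2$, $c>0$ and $\tau\in(0,T)$, and let $\Delta_t=\Ec_t(\eta+c)-\Ec_t(\eta)\ge0$. We claim that $\Delta_\tau$ is deterministic. This is clear if $\E[\Delta_\tau]=0$. Otherwise, take $0<m<\E[\Delta_\tau]$ and $0<h<\tau\wedge(T-\tau)$.

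Let $K$ grow linearly from $0$ to $m$ on $[\tau-h,\tau]$, let $K'$ grow linearly from $0$ to $c$ on $[T-h,T]$, and let both be constant elsewhere. Let $Y$ and $Y'$ be given by \eqref{eq:dyn} with $\xi=\eta$. In \eqref{eq:lip}, we compare $R$ with $0$, and $R'$ with $c\ind_{[0,T)}$. The latter function produces the process $\Ec(\eta+c)$ on $[0,T)$. This gives
\begin{equation}\label{eq:approx}
|Y'_t-Y_t-(\Delta_t-R_t)|\le\lambda e^{\lambda T}(m+c)h,\qquad\tau-h\le t\le\tau.
\end{equation}
Since $R\le m$ and $t\mapsto\E[\Delta_t]$ is continuous, $\E[Y_t]\le\E[Y'_t]$ on $[\tau-h,\tau]$ for small $h$. Put $u_t=\E[Y_t]\wedge\E[Y'_t]$ for $t\in[0,T]$. Both triples satisfy the linear constraint defined by $u$, and the first one is flat. So $Y\le Y'$ by (iii), and \eqref{eq:approx} at $t=\tau-h$ yields
\[
\Delta_{\tau-h}\ge m-\lambda e^{\lambda T}(m+c)h.
\]
Letting $h\to0$ and then $m\uparrow\E[\Delta_\tau]$, we obtain $\Delta_\tau\ge\E[\Delta_\tau]$ a.s. The claim follows. It extends to $c<0$ on replacing $(\eta,c)$ by $(\eta+c,-c)$.

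\medskip\noindent\textbf{Step 2. This effect is linear.}
Choose $G\in\Fc_\tau$ with $0<\p(G)<1$. By uniqueness on $[\tau,T]$,
\[
\Ec_\tau(\eta\ind_G+\eta'\ind_{G^c})=\Ec_\tau(\eta)\ind_G+\Ec_\tau(\eta')\ind_{G^c}.
\]
Step 1, applied to $\eta\ind_G+\eta'\ind_{G^c}$, shows that the constant $\Delta_\tau$ is the same for $\eta$ and $\eta'$. As a function of $c$ it is therefore additive. It is also nondecreasing, hence linear. By continuity in time, there is a continuous deterministic function $\phi$ with $\phi_T=1$ such that
\[
\Ec_t(\eta+c)=\Ec_t(\eta)+c\,\phi_t,\qquad0\le t\le T,\quad\eta\in L^2,\quad c\in\R.
\]

\medskip\noindent\textbf{Step 3. Identification of the driver.}
Subtract the BSDEs for $\eta+c$ and $\eta$. Taking expectations shows that $\phi$ is absolutely continuous. The difference of the martingale parts then has finite variation, so the two $Z$-components agree. If $(Y,Z)$ denotes the solution for $\eta$, we get
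\begin{equation}\label{eq:ident}
f(t,Y_t+c\phi_t,Z_t)-f(t,Y_t,Z_t)=-c\,\phi'_t\qquad dt\otimes d\p\text{-a.e.}
\end{equation}
In particular $|\phi'|\le\lambda|\phi|$. Hence $\phi>0$, and $a=-\phi'/\phi$ is bounded by $\lambda$.

Given $z\in\mathbb{Q}^d$, let $Y\in\Sc^2$ solve the forward equation $Y_t=-\int_0^tf(s,Y_s,z)\,ds+z\cdot B_t$, and take $\eta=Y_T$. Then $Z\equiv z$. Outside a single null set, \eqref{eq:ident} holds for all rational $c$, hence for all real $c$. It says that $y\mapsto f(t,y,z)$ is affine with slope $a_t$. By continuity this extends to all $z\in\R^d$, which proves (i).
\end{proof}

\section{Extension and application}\label{sec:ext}

\subsection{Drivers depending on the law of the solution}

Let $\Pc_p$ be the space of probability measures on $\R$ with a finite moment of order $p$, endowed with the Wasserstein distance $W_p$. We consider
\begin{equation}\label{eq:mf}
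Y_t=\xi+\int_t^Tf(s,Y_s,\p_{Y_s},Z_s)\,ds-\int_t^TZ_s\cdot dB_s+K_T-K_t,
\end{equation}
where $\p_{Y_s}$ is the law of $Y_s$ and $f$ is jointly measurable.

\begin{thm}\label{thm:mf}
Suppose that $f$ is $\lambda$-Lipschitz in $\nu\in\Pc_p$, and that the data $(\xi,f(\cdot,\cdot,\nu,\cdot))$ satisfy one and the same case of $(H_f)$, with $\mu$ and $\lambda$ independent of $\nu$. Assume one of the following:
\begin{enumerate}
\item[(i)] $(H_\ell)$ holds and $\E[\ell(T,\xi)]\ge0$;
\item[(ii)] $(H_\rho)$ holds, $(H_c)$ holds with $\kappa$ independent of $\nu$, and \eqref{eq:solv} holds for the driver $f(\cdot,\cdot,\delta_0,\cdot)$.
\end{enumerate}
Then \eqref{eq:mf}, with the corresponding constraint, has a unique flat solution.
\end{thm}

\begin{proof}
The bounded Borel maps $\nu:[0,T]\to\Pc_p$ form a complete metric space for the uniform distance. For such a map, the driver $f(t,y,\nu_t,z)$ satisfies $(H_f)$ and differs from $f(t,y,\delta_0,z)$ by a bounded amount. The constrained equation with this driver has a unique flat solution $(Y^\nu,Z^\nu,K^\nu)$, which is its least solution. This follows from Theorem \ref{thm:main} in case (i), and from Proposition \ref{prop:stab} and Theorem \ref{thm:rho} in case (ii).

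Since $Y^\nu$ is the sum of an element of $\Sc^p$ and a monotone function, $\Lambda(\nu)_t=\p_{Y^\nu_t}$ is again bounded and Borel. Flat solutions of \eqref{eq:mf} correspond exactly to fixed points of $\Lambda$. Proposition \ref{prop:stab}, with $c_i=0$ and $\ep^i_t=\lambda W_p(\nu_t,\nu'_t)$, gives
\[
W_p(\Lambda(\nu)_t,\Lambda(\nu')_t)\le\|Y^\nu_t-Y^{\nu'}_t\|_\infty\le2\lambda e^{T\|\mu\|_\infty}\int_t^TW_p(\nu_s,\nu'_s)\,ds.
\]
Hence some iterate of $\Lambda$ is a contraction, and $\Lambda$ has a unique fixed point.
\end{proof}

As $W_1\le W_p$, case (i) removes the bi-Lipschitz hypothesis (H4) from the three main results of \cite{HMW}, namely Theorems 2.3, 3.1 and 4.1.

\subsection{Application to hedging under a running quantile constraint}

A running Value-at-Risk limit takes the form
\begin{equation}\label{eq:var}
\p(Y_t\ge u_t)\ge v_t,\qquad0\le t\le T.
\end{equation}

\begin{cor}\label{cor:var}
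Assume $(H_f)$ and $(H_c)$. Let $u$ and $v\ge0$ be Borel functions with $\sup_tu_t<\infty$, $\sup_tv_t<1$ and $\p(\xi\ge u_T)\ge v_T$. Then \eqref{eq:dyn}, \eqref{eq:var} has a unique flat solution, and it is the least solution.
\end{cor}

\begin{proof}
The function $\ell(t,y)=\ind_{y\ge u_t}-v_t$ satisfies $(H^0_\ell)$. A solution exists by Proposition \ref{prop:feas}, and Theorem \ref{thm:rho} applies.
\end{proof}

Following \cite[Section 6]{BEH}, where Expected Shortfall is used, consider a complete market with a bounded interest rate $r$ and a bounded risk premium $\theta$. The value of a portfolio with deterministic cumulative consumption $K$ evolves as
\[
dY_t=(r_tY_t+\theta_t\cdot Z_t)\,dt+Z_t\cdot dB_t-dK_t.
\]
The square integrable portfolios which replicate a claim $\xi\in L^2$ and respect \eqref{eq:var} are the solutions for the driver $f(t,y,z)=-r_ty-\theta_t\cdot z$. Let $u$ and $v$ be as in Corollary \ref{cor:var}. If $r$ is deterministic, Theorem \ref{thm:min} shows that the flat solution is the cheapest of these portfolios at every date, so that $Y_0$ is the smallest initial capital. If $r$ is random and nonnegative, we may take $\mu=0$, and the flat solution is the unique portfolio which minimizes the remaining consumption $K_T-K_t$ at every date.

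\end{document}
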